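\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,thm-restate,enumitem,tikz-cd,titlesec}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mZ}{\mathfrak{Z}}
\newcommand{\mD}{\mathfrak{D}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
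\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Divisibility of linear recurrence sequences in positive characteristic: undecidability and a Skolem-Mahler-Lech theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u, v$ be linear recurrence sequences over a commutative ring $R$, and let $\mD(u,v)$ be the set of indices $n$ at which $v(n)$ divides $u(n)$.
For $v = 0$ this is the zero set of $u$, whose emptiness is decidable in every positive characteristic by theorems of Derksen (2007) and Dong and Shafrir (2025).
We prove that emptiness of $\mD(u,v)$ is undecidable over $\F_p[X]$, and more generally over every infinite finitely generated ring of positive characteristic, even when the recurrence relation is fixed.
Thus the Skolem Problem over these rings becomes undecidable as soon as the initial values depend linearly on one unknown.
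The proof encodes an arbitrary recursively enumerable set in the positions of the base-$p$ digits of $n$.
We also show that this behaviour is confined to a very small set of indices: over $\F_p[X]$, the set $\mD(u,v)$ consists of finitely many arithmetic progressions and a subset of finitely many elementary $p$-nested sets.
\end{abstract}

\section{Introduction}

\subsection{Zeros of linear recurrence sequences}
A \emph{linear recurrence sequence} over a commutative ring $R$ is a map $u \colon \N \to R$ satisfying a relation
\begin{equation}\label{eq:rec}
u(n) = c_1 u(n-1) + \cdots + c_d u(n-d) \qquad (n \geq d)
\end{equation}
with $c_1, \ldots, c_d \in R$.
The \emph{Skolem Problem} is to decide whether $\mZ(u) \coloneqq \{n \in \N \mid u(n) = 0\}$ is empty.
In positive characteristic it was solved by Derksen for fields, and by Dong and Shafrir for rings.

\begin{theorem}[Zero sets in positive characteristic~\cite{Der07,DS25}]\label{thm:known}
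Let $u$ be a linear recurrence sequence over a finitely generated commutative ring of characteristic $\ell > 0$.
Then $\mZ(u)$ is an intersection of computable $p$-normal subsets of $\N$, one for each prime $p \mid \ell$, and its emptiness is decidable.
\end{theorem}

Informally, $p$-normal sets are built from arithmetic progressions and sets such as $\{p^a + p^b \mid a, b \in \N\}$.
They are \emph{$p$-automatic}: a finite automaton recognizes the base-$p$ expansions of their elements.

This description has survived many generalizations.
Zero sets are $p$-normal for linear-exponential equations over fields of characteristic $p$~\cite{DM12}, and $p$-automatic for the coefficients of algebraic power series over such fields~\cite{AB12}.
Most recently, Dong and Shafrir~\cite{DS26} extended the structural part of Theorem~\ref{thm:known} to multi-dimensional sequences in modules.
Over $\Z$, decidability of the Skolem Problem is the subject of very recent work, see~\cite{Bac26}.
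This leaves the question of where decidability for linear recurrences ends.

\subsection{Divisibility and the Skolem Problem with a parameter}
In a ring, being zero is the same as being divisible by zero.
For two linear recurrence sequences $u, v$ over $R$, define the \emph{divisibility set}
\[
\mD(u,v) \coloneqq \{ n \in \N \mid u(n) \in v(n) R \},
\]
so that $\mD(u,0) = \mZ(u)$.
The \emph{Divisibility Problem} asks whether $\mD(u,v)$ is empty.

In characteristic zero these sets are classical objects.
Suppose that $R = \Z$ and that $v$ has no zeros.
Pisot's Hadamard quotient conjecture, proved by van der Poorten~\cite{vdP88}, says that $u/v$ is a linear recurrence sequence if $\mD(u,v) = \N$.
For sequences with simple characteristic roots, Corvaja and Zannier~\cite{CZ02} showed that $\mD(u,v)$ is finite unless $u/v$ is a linear recurrence sequence along some arithmetic progression.
So divisibility sets of such sequences behave much like zero sets.

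One might therefore expect divisibility sets over $\F_p[X]$ to be $p$-normal, or at least $p$-automatic.
They are neither.

\begin{example}\label{ex:first}
Expand $(1+XZ)^n$ modulo $Z^{p^2} - Z$, and let $z_0(n), z_1(n) \in \F_p[X]$ be the coefficients of $Z$ and $Z^p$.
These are linear recurrence sequences.
If $n = p^a + p^b$ with $a$ even and $b$ odd, then
\[
(1+XZ)^n \equiv \big(1 + X^{p^a} Z\big)\big(1 + X^{p^b} Z^p\big),
\]
so $z_0(n) = X^{p^a}$ and $z_1(n) = X^{p^b}$.
Now $X^{p^b} - X$ divides $X^{p^a} - X$ exactly when $b \mid a$.
Hence such an $n$ belongs to $\mD(z_0 - X, z_1 - X)$ exactly when $b \mid a$, which no finite automaton can test.
\hfill $\blacksquare$
\end{example}

Our main result is that no effective description of divisibility sets can decide their emptiness.

\begin{restatable}[Undecidability of the Divisibility Problem]{theorem}{thmmain}\label{thm:main}
Let $R$ be an infinite finitely generated commutative ring of positive characteristic, for example $\F_p[X]$.
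There is a recurrence relation~\eqref{eq:rec} over $R$ with the following property.
Given the initial values of two sequences $u, v$ satisfying this relation, it is undecidable whether $\mD(u,v)$ is empty, and it is undecidable whether $\mD(u,v)$ is finite.
\end{restatable}

Over a finite ring all linear recurrence sequences are eventually periodic.
So for finitely generated rings of positive characteristic, the Divisibility Problem is decidable if and only if the ring is finite.

We have $n \in \mD(u,v)$ if and only if $u(n) + x v(n) = 0$ for some $x \in R$.
Taking the companion matrix of the recurrence gives the following restatement.

\begin{corollary}[Skolem Problem with one parameter]\label{cor:parameter}
Let $R$ be as in Theorem~\ref{thm:main}.
There is a matrix $A \in R^{d \times d}$ such that no algorithm decides, given $\bb, \bb' \in R^d$, whether the first coordinate of $A^n(\bb + x \bb')$ vanishes for some $n \in \N$ and $x \in R$.
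\end{corollary}

By Theorem~\ref{thm:known}, one can decide whether the orbit of a \emph{point} under a linear map reaches a hyperplane.
By Corollary~\ref{cor:parameter}, one cannot do so for the orbit of a \emph{line}.

The closest undecidability results known to us are in characteristic zero, and each uses an additional resource.
Dong~\cite{Don25} uses linear-exponential equations with many exponents.
Karimov, Kelmendi, Ouaknine and Worrell~\cite{KKOW25} use one linear map, but with a semialgebraic initial set and several visits to the target.
Bell~\cite{Bel26} asks for a single visit, but uses a non-linear map and an initial variety of dimension eight.
Corollary~\ref{cor:parameter} involves one linear map, one visit and one unknown, which occurs linearly.

Theorem~\ref{thm:main} follows from a universality statement.

\begin{restatable}[Universality]{theorem}{thmuniversal}\label{thm:universal}
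Let $p$ be a prime and $E \subseteq \N_{>0}$ a recursively enumerable set.
There are linear recurrence sequences $u, v, y$ over $\F_p[X]$ such that
\[
\{ y(n) \mid n \in \mD(u,v) \} = \big\{ X^{p^e} \;\big|\; e \in E \big\},
\]
and each of these values is taken at infinitely many $n \in \mD(u,v)$.
\end{restatable}

The proof extends Example~\ref{ex:first}, in which the digit positions of $n$ act as integer variables.
Representing $a$ by $X^{p^a}$ is a familiar device in undecidability proofs for function fields (see~\cite{ES09}).
There, however, one may multiply unknown field elements, whereas we may only test divisibility.
The main difficulty is that a divisibility test naturally imposes a congruence on a digit position, and never seems to bound it from above.
Even the relation $c = a+b$ is not evidently expressible.
Nor would it be enough, since the existential theory of addition and divisibility is decidable~\cite{Lip78}.

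We overcome this in two steps.
Proposition~\ref{prop:addition} defines addition, by extracting an upper bound from the fact that two powers of Frobenius commute.
Proposition~\ref{prop:prec} defines the powers of $p$, by generalizing an olympiad problem~\cite{IMO98}.
From there we reach multiplication by an argument in the tradition of Denef~\cite{Den79} and Pheidas~\cite{Phe87}.
The only deep result used for Theorems~\ref{thm:main} and~\ref{thm:universal} is the negative solution of Hilbert's tenth problem.

\subsection{A Skolem-Mahler-Lech theorem for divisibility}
Our construction places all its information on indices with boundedly many non-zero digits.
The last theorem shows that something of this kind is forced.
Call a subset of $\N$ \emph{$p$-thin} if it is contained in a finite union of elementary $p$-nested sets (Definition~\ref{def:nested}).

\begin{restatable}[Structure of divisibility sets]{theorem}{thmstructure}\label{thm:structure}
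Let $u, v$ be linear recurrence sequences over $\F_p[X]$.
Then $\mD(u,v)$ is the union of finitely many arithmetic progressions and a $p$-thin set.
\end{restatable}

This is a characteristic $p$ counterpart of the theorem of Corvaja and Zannier.
That Frobenius produces unusually large common divisors of recurrence sequences was observed by Silverman~\cite{Sil04}.
Our proof combines the Wronskian method, used for such questions in~\cite{CZ13}, with a filtration of the kind used by Levin~\cite{Lev19}.
The indices at which the method fails are controlled by the theorem of Derksen and Masser.

We make no claim about the decidability of the Divisibility Problem over $\Z$, and we have not tried to minimize the order of the recurrence in Theorem~\ref{thm:main}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects closure properties of recurrence sequences and the facts we need about $p$-normal sets.
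Section~\ref{sec:arithmetic} defines addition and multiplication by divisibility tests.
Section~\ref{sec:undecidable} deduces Theorems~\ref{thm:universal} and~\ref{thm:main}.
Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}, and is independent of the two sections before it.
Figure~\ref{fig:roadmap} shows the plan of the undecidability proof.

\begin{figure}[h!]
\centering
\begin{tikzcd}[column sep=small, row sep=small]
\text{Prop.~\ref{prop:addition}} \arrow[r] & \text{Prop.~\ref{prop:prec}} \arrow[r] & \text{Theorem~\ref{thm:definable}} \arrow[r] & \text{Theorem~\ref{thm:universal}} \arrow[r] & \text{Theorem~\ref{thm:main}} \\
& & & \text{Lemmas~\ref{lem:enumerate}, \ref{lem:recognize}} \arrow[u] &
\end{tikzcd}
\caption{The main steps towards Theorem~\ref{thm:main}.}
\label{fig:roadmap}
\end{figure}

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime, rings are commutative with $1$, and $\N = \{0, 1, 2, \ldots\}$.

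\subsection{Operations on recurrence sequences}
By the Cayley-Hamilton theorem, the linear recurrence sequences over $R$ are exactly the sequences $\lambda(A^n \bb)$, where $A$ is a square matrix, $\bb$ a vector and $\lambda$ a linear form over $R$.
Direct sums and Kronecker products show that they are closed under termwise sums and products.
They are also preserved by ring homomorphisms.
Finitely many of them always satisfy a common recurrence relation.

Given $u_0, \ldots, u_{m-1}$, their \emph{interlacing} is the sequence $mn + j \mapsto u_j(n)$.
If $g(T)$ is a common characteristic polynomial of the $u_j$, then $g(T^m)$ is one for the interlacing.
Finally, a linear recurrence sequence over $\F_p[X]$ satisfies $\deg u(n) = O(n+1)$.

The next two lemmas merge several conditions into a single divisibility.

\begin{lemma}\label{lem:merge}
Let $f_i, g_i \in \F_p[X]$ for $0 \leq i < m$, with all $g_i \neq 0$.
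\begin{enumerate}[nosep, label=(\roman*)]
\item $\sum_i X^i f_i(X^m) = 0$ if and only if $f_i = 0$ for all $i$.
\item $\prod_i g_i(X^m)$ divides $\sum_i X^i f_i(X^m) \prod_{j \neq i} g_j(X^m)$ if and only if $g_i \mid f_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $1, X, \ldots, X^{m-1}$ form a basis of $\F_p(X)$ over $\F_p(X^m)$, and also of $\F_p[X]$ over $\F_p[X^m]$.
This gives (i).
The quotient in (ii) has coordinates $f_i(X^m)/g_i(X^m)$ in this basis, so it is a polynomial exactly when every $f_i/g_i$ is.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $u, v, w$ be linear recurrence sequences over $\F_p[X]$.
Choose $C \in \N$ such that $u(n)$ and $v(n)$ have degree less than $C(n+1)$ for all $n$, and put
\[
u'(n) \coloneqq u(n) + X^{C(n+1)} w(n), \qquad v'(n) \coloneqq v(n) + X^{C(n+1)+1} w(n).
\]
Then $\mD(u',v') = \mD(u,v) \cap \mZ(w)$.
\end{lemma}
\begin{proof}
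If $w(n) = 0$, then $u'(n) = u(n)$ and $v'(n) = v(n)$.
Otherwise $u'(n) \neq 0$ and $\deg v'(n) = \deg u'(n) + 1$, so $v'(n)$ does not divide $u'(n)$.
\end{proof}

\subsection{p-nested and p-normal sets}
The material in this subsection is needed only in Section~\ref{sec:structure}.

\begin{definition}[\cite{DM12,DS26}]\label{def:nested}
A subset of $\Z^m$ is \emph{elementary $p$-nested} if it equals
\[
\big\{ \ba_0 + p^{\ell k_1} \ba_1 + \cdots + p^{\ell k_r} \ba_r \;\big|\; k_1, \ldots, k_r \in \N \big\}
\]
for some $\ell \geq 1$, $r \geq 0$ and $\ba_0, \ldots, \ba_r \in \Q^m$.
A subset of $\Z^m$ is \emph{$p$-normal} if it is a finite union of sets $H + D$, with $H$ a subgroup and $D$ elementary $p$-nested.
\hfill $\blacksquare$
\end{definition}

Finite sets are $p$-thin.
The $p$-thin sets are closed under finite unions and under the maps $n \mapsto an+b$ with $a, b \in \N$.
A $p$-thin set has $(\log N)^{O(1)}$ elements below $N$, as one sees by clearing denominators and counting residues modulo a power of $p$ comparable to $N$.

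\begin{theorem}[{Derksen-Masser~\cite{DM12}; see~\cite[Theorem~1.1 and Lemma~2.4]{DS26}}]\label{thm:DM}
Let $K$ be a field of characteristic $p$, and let $r_{ij} \in K^\times$ and $c_i \in K$.
Then the set of $\ba \in \Z^m$ with $\sum_{i=1}^k c_i r_{i1}^{a_1} \cdots r_{im}^{a_m} = 0$ is $p$-normal.
Moreover, the intersection of two $p$-normal subsets of $\Z^m$ is $p$-normal.
\end{theorem}

\section{Defining arithmetic by divisibility tests}\label{sec:arithmetic}

In this section all variables range over $\N_{>0}$, and we abbreviate
\[
X_a \coloneqq X^{p^a} \in \F_p[X].
\]

\begin{definition}\label{def:definable}
A \emph{test} on $(a_1, \ldots, a_k)$ is a condition
\[
G(X, X_{a_1}, \ldots, X_{a_k}) \;\big|\; F(X, X_{a_1}, \ldots, X_{a_k}) \quad \text{in } \F_p[X],
\]
where $F, G$ are fixed polynomials over $\F_p$, and the left hand side is non-zero for every $\ba \in \N_{>0}^k$.
A relation on $\N_{>0}$ is \emph{definable} if it is a coordinate projection of the set of tuples passing some finite list of tests.
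\hfill $\blacksquare$
\end{definition}

Definable relations are closed under conjunction, existential quantification and identification of variables.
Our goal is the following.

\begin{theorem}\label{thm:definable}
Every recursively enumerable subset of $\N_{>0}$ is definable.
\end{theorem}

\subsection{Order and divisibility}
For fixed $i, j \in \N$, the inequality $a + i \leq b + j$ is the test $X_a^{p^i} \mid X_b^{p^j}$.
A variable is compared with a constant in the same way.
So the relations $a < b$, $a = b + j$ and $a = j$ are definable.

\begin{lemma}\label{lem:linear}
Let $A = \alpha_0 + \sum_{i=1}^k \alpha_i p^{a_i}$ and $B = \beta_0 + \sum_{i=1}^k \beta_i p^{a_i}$, where $\alpha_i, \beta_i$ are fixed integers and $p \nmid \alpha_0$.
Then the relation $A \mid B$ in $\Z$ is definable.
In particular, the relation $a \mid b$ is definable.
\end{lemma}
\begin{proof}
Separate positive and negative coefficients to write $A = A_+ - A_-$ and $B = B_+ - B_-$.
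Then $X^{A_\pm}$ and $X^{B_\pm}$ are monomials in $X, X_{a_1}, \ldots, X_{a_k}$.
Consider the condition
\[
X^{A_+} - X^{A_-} \;\big|\; X^{A_+} \big(X^{B_+} - X^{B_-}\big).
\]
It is a test, because $A \equiv \alpha_0 \not\equiv 0 \pmod p$.
It holds if and only if $X^{|A|} - 1$ divides $X^{|B|} - 1$, that is, if and only if $A \mid B$.
For the last assertion take $A = p^a - 1$ and $B = p^b - 1$.
\end{proof}

\subsection{Addition}
Lemma~\ref{lem:linear} can express $c \equiv a \pmod b$.
To single out $c = a+b$ we need an upper bound on $c$.
A test in which $X_c$ occurs only on the right is eventually periodic in $c$.
We therefore put $X_c$ on the left, and add a variable $d$ that witnesses the divisibility.

\begin{proposition}[addition]\label{prop:addition}
Let $b \geq 2$.
Then $c = a + b$ if and only if the following two conditions hold:
\begin{enumerate}[nosep, label=(\roman*)]
\item $c > a$ and $p^b - 1 \mid p^c - p^a$;
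\item there exists $d$ such that $\; X_c - X_b - X^{p+1} \;\big|\; X_d - X_c - X_a^{p+1}$.
\end{enumerate}
Consequently, the relation $c = a+b$ is definable.
\end{proposition}
\begin{proof}
Put $M \coloneqq X_c - X_b - X^{p+1}$ and $s \coloneqq X_a^{p+1}$.
If $c = a+b$, then (i) is clear, and (ii) holds with $d = a+c$ because $M^{p^a} = X_{a+c} - X_c - s$.

Conversely, assume (i) and (ii).
By (i) we have $c = a + jb$ for some $j \geq 1$.
In particular $\deg M = p^c$.

\medskip
\noindent\textbf{Claim.} $M$ divides $\Theta \coloneqq \eta^p s + \eta s^p$, where $\eta \coloneqq X_b + X^{p+1} - X_{a+b}$.

\smallskip
\noindent$\blacktriangleright$
We compute modulo $M$.
Raising $X_c \equiv X_b + X^{p+1}$ and $X_d \equiv X_c + s$ to the power $p^i$ gives, for every $i$,
\begin{equation}\label{eq:shifts}
X_{c+i} \equiv X_{b+i} + X_i^{p+1}, \qquad X_{d+i} \equiv X_{c+i} + X_{a+i}^{p+1}.
\end{equation}
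We can reduce $X_{c+d}$ starting from either of these congruences:
\begin{align*}
X_{c+d} &\equiv X_{b+d} + X_d^{p+1} \equiv X_{b+c} + X_{a+b}^{p+1} + (X_c + s)^{p+1}, \\
X_{c+d} &\equiv X_{2c} + X_{a+c}^{p+1} \equiv X_{b+c} + X_c^{p+1} + (X_{a+b} + s)^{p+1}.
\end{align*}
Subtract the two results and use $(y+s)^{p+1} - y^{p+1} = y^p s + y s^p + s^{p+1}$.
This yields
\[
(X_c - X_{a+b})^p s + (X_c - X_{a+b}) s^p \equiv 0.
\]
Since $X_c - X_{a+b} \equiv \eta$, the claim follows.
\hfill $\blacktriangleleft$
\medskip

The polynomial $\Theta$ depends on neither $c$ nor $d$.
As $b \geq 2$, we have $\deg s = (p+1)p^a < p^{a+b} = \deg \eta$.
Hence $\eta^p s$ has larger degree than $\eta s^p$, so $\Theta \neq 0$ and
\[
p^c = \deg M \leq \deg \Theta = p^{a+b+1} + (p+1) p^a < p^{a+b+2}.
\]
Thus $a + jb \leq a + b + 1$, which forces $j = 1$.

Condition (i) is definable by Lemma~\ref{lem:linear}.
The divisibility in (ii) is a test: $M$ never vanishes, since $p+1$ is not a power of $p$.
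To remove the assumption $b \geq 2$, write $c = a + b$ as $c + 1 = a + (b+1)$.
\end{proof}

\begin{example}
Let $p = 2$, $a = 1$ and $b = 2$.
Condition (i) allows $c = 3, 5, 7, \ldots$.
For $c = 3$ we have $M = X^8 + X^4 + X^3$, and $M^2 = X^{16} + X^8 + X^6$ gives (ii) with $d = 4$.
For $c \geq 5$ no $d$ works, however large, because $\deg M \geq 32$ while $\deg \Theta = 22$.
\hfill $\blacksquare$
\end{example}

From now on we freely use linear equations and inequalities between variables.

\begin{corollary}\label{cor:polynomial}
Let $A, B \in \Z[T_1, \ldots, T_k]$, where the constant term of $A$ is prime to $p$.
Then the relation $A(p^{a_1}, \ldots, p^{a_k}) \mid B(p^{a_1}, \ldots, p^{a_k})$ is definable.
\end{corollary}
\begin{proof}
For each non-constant monomial $T_1^{e_1} \cdots T_k^{e_k}$ of $A$ or $B$, introduce a variable equal to $e_1 a_1 + \cdots + e_k a_k$.
Then apply Lemma~\ref{lem:linear}.
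\end{proof}

\subsection{Powers of p}
Problem N5 of~\cite{IMO98} states that $2^y - 1$ divides a number of the form $m^2 + 9$ exactly when $y$ is a power of two.
We need a relative version of this fact for every prime $p$.
Let
\[
\Phi(T) \coloneqq 1 + T^p + T^{2p} + \cdots + T^{(p-1)p}
\]
be the cyclotomic polynomial of order $p^2$.
Modulo a prime $\ell \neq p$, its roots are simple and are the elements of order $p^2$.
So it has a root modulo $\ell$ if and only if $\ell \equiv 1 \pmod{p^2}$.

Write $x \prec y$ if $px \mid y$ and $\Phi$ has a root modulo the integer
\[
N(x,y) \coloneqq \frac{p^y - 1}{p^{px} - 1}.
\]

\begin{proposition}\label{prop:prec}
The relation $\prec$ is definable, and it has the following properties.
\begin{enumerate}[nosep, label=(\roman*)]
\item If $y = p^j x$ with $j \geq 1$, then $x \prec y$.
\item If $x \prec y$, then every prime factor of $y$ divides $px$.
\end{enumerate}
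In particular, $1 \prec y$ if and only if $y \in \{p, p^2, p^3, \ldots\}$.
\end{proposition}
\begin{proof}
Suppose $px \mid y$, and write $N = N(x,y)$ and $m = p^y - 1$.
For a multiple $z$ of $y$, put
\[
\xi \coloneqq \frac{p^z - 1}{p^y - 1} = \sum_{0 \leq i < z/y} p^{iy} \equiv \frac{z}{y} \pmod m.
\]
As $z$ varies, $\xi$ runs through all residues modulo $m$, hence modulo $N$.
Now $N \mid \Phi(\xi)$ is equivalent to $m \mid (p^{px} - 1)\Phi(\xi)$.
After multiplication by $m^{p(p-1)}$, this becomes
\begin{equation}\label{eq:prec}
(p^y - 1)^{p(p-1)+1} \;\Big|\; (p^{px} - 1) \sum_{i=0}^{p-1} (p^z - 1)^{pi} (p^y - 1)^{p(p-1-i)}.
\end{equation}
So $x \prec y$ holds if and only if $px \mid y$ and some multiple $z$ of $y$ satisfies~\eqref{eq:prec}.
This is definable by Corollary~\ref{cor:polynomial}.

(i) Put $Q = p^{px}$, so that $N = \sum_{0 \leq i < p^{j-1}} Q^i$.
Let $\ell$ be a prime factor of $N$; then $\ell \neq p$.
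If $Q \equiv 1 \pmod \ell$, then $N \equiv p^{j-1} \not\equiv 0 \pmod \ell$, which is absurd.
Hence the order of $p^x$ modulo $\ell$ divides $p^j$ but not $p$, and so $\ell \equiv 1 \pmod{p^2}$.
Thus $\Phi$ has a simple root modulo every prime factor of $N$.
Hensel's lemma and the Chinese Remainder Theorem give a root modulo $N$.

(ii) Suppose that a prime $r$ divides $y$ but not $px$.
The primitive $r$-th roots of unity are then roots of $(T^y - 1)/(T^{px} - 1)$, so this polynomial is divisible by $1 + T + \cdots + T^{r-1}$ in $\Z[T]$.
Hence $N' \coloneqq 1 + p + \cdots + p^{r-1}$ divides $N$.
Since $\Phi$ has a root modulo $N$, every prime factor of $N'$ is congruent to $1$ modulo $p^2$.
This gives $N' \equiv 1 \pmod{p^2}$, whereas $N' \equiv 1 + p \pmod{p^2}$.
\end{proof}

\begin{example}
For $p = 2$ we have $\Phi(T) = T^2 + 1$.
Then $1 \prec 8$, because $N(1,8) = 85$ divides $13^2 + 1$.
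On the other hand $1 \not\prec 6$, because $N(1,6) = 21$ has the factor $N' = 7 \equiv 3 \pmod 4$.
\hfill $\blacksquare$
\end{example}

\subsection{Multiplication}
We first define squaring on the powers of $p$, and then everywhere.

\begin{lemma}\label{lem:square_power}
The relation ``$P \in \{p, p^2, \ldots\}$ and $P' = P^2$'' is definable.
\end{lemma}
\begin{proof}
We show that it is equivalent to the conjunction
\[
1 \prec P, \qquad 1 \prec P', \qquad P < P', \qquad P - 1 \prec P' - P, \qquad P + 1 \mid P' - 1.
\]
These conditions are necessary by Proposition~\ref{prop:prec}(i), as $P^2 - P = P(P-1)$.

Conversely, suppose they hold.
Then $P$ and $P'/P$ are non-trivial powers of $p$, and $P - 1$ divides $P'/P - 1$.
Hence $P'/P = P^j$ for some $j \geq 1$.
The last condition gives $(-1)^{j+1} \equiv 1 \pmod{P+1}$, so $j$ is odd.
By Proposition~\ref{prop:prec}(ii), every prime factor of $P^j - 1$ divides $P - 1$.

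Suppose that $j$ has a prime factor $r$, necessarily odd, and let $L \coloneqq 1 + P + \cdots + P^{r-1}$.
Any prime $\ell \mid L$ divides $P^j - 1$, so $P \equiv 1$ and $L \equiv r \pmod \ell$, whence $\ell = r$.
Thus $L$ is a power of $r$ and $P = 1 + rt$ for some integer $t$.
Then $L \equiv r + rt \cdot r(r-1)/2 \equiv r \pmod{r^2}$, so $L = r$.
This contradicts $P > 1$.
Therefore $j = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definable}]
We claim that $y = x^2$ if and only if there are $z$ and a pair $(P, P')$ as in Lemma~\ref{lem:square_power} such that
\[
x \mid z, \qquad x + 1 \mid z, \qquad z < P, \qquad y < P, \qquad P + x \mid P' - y.
\]
If $y = x^2$, take $z = x(x+1)$ and $P$ large.
Conversely, the conditions give $x^2 < z < P$, so $|x^2 - y| < P$.
They also give $y \equiv P^2 \equiv x^2 \pmod{P+x}$, so $y = x^2$.

Multiplication is now definable, because $w = xy$ is equivalent to $(x+y)^2 = x^2 + y^2 + 2w$.
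By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat93}, every recursively enumerable subset of $\N_{>0}$ is a projection of the set of positive integer solutions of a polynomial equation.
Such an equation can be written with positive coefficients on both sides, and then broken into additions and multiplications.
\end{proof}

\section{Undecidability of the Divisibility Problem}\label{sec:undecidable}

\subsection{Reading the digits of the index}
We now simulate the variables $a_1, \ldots, a_k$ by a single index $n$.
The next lemma is close in spirit to Derksen's constructions of sequences with many zeros~\cite[Section~3]{Der07}.

\begin{lemma}\label{lem:enumerate}
For every $k \geq 1$ there are linear recurrence sequences $y_1, \ldots, y_k$ over $\F_p[X]$ with the following property.
For each $(b_1, \ldots, b_k) \in \N^k$ there is an $n$ such that $y_i(n) = X^{p^{b_i}}$ for all $i$.
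\end{lemma}
\begin{proof}
The algebra $\F_p[X][Z]/\langle Z^{p^k} - Z \rangle$ is free over $\F_p[X]$, with basis $1, Z, \ldots, Z^{p^k - 1}$.
For $1 \leq i \leq k$, let $z_i(n)$ be the coefficient of $Z^{p^{i-1}}$ in $(1 + XZ)^n$.
It is a linear recurrence sequence, since multiplication by $1 + XZ$ is a linear map.

Suppose $n = p^{e_1} + \cdots + p^{e_k}$ with $e_i \equiv i - 1 \pmod k$.
Then, in this algebra,
\[
(1 + XZ)^n = \prod_{i=1}^k \big(1 + X^{p^{e_i}} Z^{p^{i-1}}\big).
\]
The subset sums of $1, p, \ldots, p^{k-1}$ are distinct and less than $p^k$.
Hence $z_i(n) = X^{p^{e_i}}$ for all $i$.

It remains to remove the congruence conditions.
Each $b_i$ is either less than $k$, or of the form $e_i + j$ with $e_i \in \N$ as above and $0 \leq j < k$.
Consider the $(2k)^k$ tuples of sequences whose $i$-th entry is either $z_i^{p^j}$ or the constant $X^{p^j}$, for some $0 \leq j < k$ depending on $i$.
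One of these tuples takes the value $(X^{p^{b_1}}, \ldots, X^{p^{b_k}})$.
Let $(y_1, \ldots, y_k)$ be the interlacing of all of them.
\end{proof}

At other indices the $y_i(n)$ may be arbitrary polynomials.
Two equations exclude these indices.

\begin{lemma}\label{lem:recognize}
A polynomial $Y \in \F_p[X]$ equals $X^{p^b}$ for some $b \in \N$ if and only if
\begin{equation}\label{eq:recognize}
Y(X^{p+1}) = Y(X)^{p+1} \quad \text{and} \quad Y(X+1) = Y(X) + 1.
\end{equation}
\end{lemma}
\begin{proof}
The polynomials $X^{p^b}$ satisfy both equations.
Conversely, the second equation shows that $Y$ is not constant.
Suppose $Y$ has at least two terms, and let $j$ be the difference between its two lowest exponents.
The corresponding difference is $(p+1)j$ for $Y(X^{p+1})$, but is $j$ for $Y^{p+1} = Y(X^p)\, Y(X)$.
So the first equation gives $Y = cX^m$ with $m \geq 1$.
Putting $X = 0$ in the second gives $c = 1$.
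Write $m = p^b m'$ with $p \nmid m'$.
Then $X^{p^b}$ has the non-zero coefficient $m'$ in $(X+1)^m = X^m + 1$, so $m = p^b$.
\end{proof}

\subsection{Proof of universality}
We can now assemble the pieces.

\thmuniversal*
\begin{proof}
By Theorem~\ref{thm:definable}, $E$ is the projection to $a_1$ of the set of $\ba \in \N_{>0}^k$ passing certain tests $G_j \mid F_j$, $0 \leq j < m$.
By adding a variable, we may assume that $k \geq 2$ and that $a_k$ occurs in no test.
Take $y_1, \ldots, y_k$ from Lemma~\ref{lem:enumerate}.

Substitute $Y = y_i(n)$ in~\eqref{eq:recognize}.
Since $X \mapsto X^{p+1}$ and $X \mapsto X + 1$ are ring homomorphisms, the resulting $2k$ equations assert the vanishing of $2k$ linear recurrence sequences.
Lemma~\ref{lem:merge}(i) merges these into one sequence $w$.
By Lemma~\ref{lem:recognize}, $w(n) = 0$ if and only if there is a tuple $\ba(n) \in \N_{>0}^k$ with
\[
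y_i(n)^p = X_{a_i(n)} \quad \text{for } i = 1, \ldots, k.
\]
By Lemma~\ref{lem:enumerate}, the map $n \mapsto \ba(n)$ sends $\mZ(w)$ onto $\N_{>0}^k$.

Next consider the linear recurrence sequences
\[
f_j \coloneqq F_j(X, y_1^p, \ldots, y_k^p), \qquad g_j \coloneqq G_j(X, y_1^p, \ldots, y_k^p).
\]
For $n \in \mZ(w)$ we have $g_j(n) \neq 0$, by the definition of a test.
Applying the formulas of Lemma~\ref{lem:merge}(ii) termwise therefore gives linear recurrence sequences $u_0, v_0$ such that, for $n \in \mZ(w)$,
\[
v_0(n) \mid u_0(n) \iff \ba(n) \text{ passes all the tests}.
\]
Lemma~\ref{lem:absorb} provides $u, v$ with $\mD(u,v) = \mD(u_0, v_0) \cap \mZ(w)$.
Put $y \coloneqq y_1^p$.
Its values on $\mD(u,v)$ are exactly the $X^{p^e}$ with $e \in E$.
Each is taken infinitely often, because $a_k$ is unconstrained.
\end{proof}

\subsection{Fixing the recurrence and changing the ring}
It remains to move the input into the initial values, and to pass from $\F_p[X]$ to other rings.

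\thmmain*
\begin{proof}
\textbf{Step 1: the ring $\F_p[X]$.}
Fix a recursively enumerable set $E$ that is not recursive, and take $u, v, y$ from Theorem~\ref{thm:universal}.
Given $e \in \N_{>0}$, apply Lemma~\ref{lem:absorb} with $w = y - X^{p^e}$, and call the resulting sequences $u_e, v_e$.
Then $\mD(u_e, v_e)$ is infinite if $e \in E$, and empty otherwise.

The constant $C$ in Lemma~\ref{lem:absorb} does not depend on $e$.
So $u_e$ and $v_e$ are $\F_p[X]$-linear combinations of the four fixed sequences $u(n)$, $v(n)$, $X^{Cn} y(n)$ and $X^{Cn}$.
They satisfy any recurrence relation common to these four, and their initial values are computable from $e$.

\smallskip
\textbf{Step 2: general $R$.}
There is a minimal prime $\frp$ of $R$ with $R/\frp$ infinite, for otherwise $R$ would be Artinian with finite residue fields, hence finite.
A minimal prime of a Noetherian ring is associated, so $\frp$ is the annihilator of some $\varepsilon \in R$.
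Let $p$ be the characteristic of $R/\frp$.
By Noether normalization, $R/\frp$ is integral over a polynomial subring $\F_p[X, T_1, \ldots, T_s]$, where $s \geq 0$.
This subring is integrally closed, so $(R/\frp) \cap \F_p(X) = \F_p[X]$.
Hence divisibility between elements of $\F_p[X]$ is the same in $\F_p[X]$ as in $R/\frp$.

Lift the recurrence relation of Step~1 to $R$.
Using a fixed lift of $X$, lift also the initial values of $u_e$ and $v_e$.
This gives sequences $\tilde u_e, \tilde v_e$ over $R$ that reduce to $u_e, v_e$ modulo $\frp$.
For $x \in R$,
\[
\varepsilon \tilde u_e(n) = x \cdot \varepsilon \tilde v_e(n) \iff \tilde u_e(n) \equiv x \, \tilde v_e(n) \pmod{\frp}.
\]
Therefore $\mD(\varepsilon \tilde u_e, \varepsilon \tilde v_e) = \mD(u_e, v_e)$.
Both $\varepsilon \tilde u_e$ and $\varepsilon \tilde v_e$ satisfy the lifted relation, which does not depend on $e$.
\end{proof}

\section{The structure of divisibility sets}\label{sec:structure}

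This section is devoted to the following statement.

\thmstructure*

\subsection{Reduction to Laurent polynomials}
Write $u$ and $v$ in terms of the powers of one matrix $A$, and let $K$ be a finite extension of $\F_p(X)$ containing its eigenvalues.
By the Jordan decomposition, $A^{p^e}$ is diagonalizable for large $e$.
Choose a multiple $m$ of $p^e$ such that the non-zero eigenvalues of $A^m$ generate a torsion-free group, with basis $\gamma_1, \ldots, \gamma_r$.
It suffices to treat the subsequences $u(mn+b)$, $v(mn+b)$ for $m \leq b < 2m$.
So we may assume
\[
u(n) = f(\bg^n), \qquad v(n) = g(\bg^n), \qquad f, g \in K[Y_1^{\pm 1}, \ldots, Y_r^{\pm 1}],
\]
where $\bg^n = (\gamma_1^n, \ldots, \gamma_r^n)$.
For $\alpha \in \Z^r$, write $\gamma^\alpha$ for the value of the monomial $Y^\alpha$ at $\bg$.

Let $\F$ be the finite field of constants of $K$.
For a place $\nu$ of $K$, let $\nu(x)$ be the order of $x$ at $\nu$ multiplied by the degree of $\nu$.
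Then $\sum_\nu \nu(x) = 0$ for $x \neq 0$.
The \emph{height} of $x$ is $\hgt(x) \coloneqq \sum_\nu \max(0, -\nu(x))$, and only finitely many elements have height below a given bound.

Fix a separating element $z \in K$, and let $\partial^{(i)}$ be the Hasse derivatives with respect to $z$.
Let $S$ be a finite set of places containing the poles of $X$ and $z$, the places ramified over $\F(z)$, and the zeros and poles of the $\gamma_i$.
Write $\mO_S$ for the ring of elements with no pole outside $S$.
We enlarge $S$ whenever convenient, and use two standard facts.
\begin{enumerate}[label=(W\arabic*)]
\item Let $q$ be a power of $p$, and let $K^q$ be the subfield of $q$-th powers.
The maps $\partial^{(i)}$ with $i < q$ are $K^q$-linear.
Elements $x_1, \ldots, x_M \in K$ are linearly independent over $K^q$ if and only if $\det(\partial^{(i_k)} x_j)_{k,j} \neq 0$ for some $i_1, \ldots, i_M < q$~\cite[Theorem~1]{GV87}.
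\item Each $\partial^{(i)}$ preserves $\mO_S$.
There is a constant $c_S$ such that $\nu(\partial^{(i)} x) \geq \nu(x) - c_S\, i$ for all $\nu \in S$, $x \in K$ and $i \in \N$.
\end{enumerate}
To see (W2), let $\pi$ be a local parameter at $\nu$.
The $j$-th Hasse derivative with respect to $\pi$ preserves the local ring and lowers the order by at most $j$.
By the chain rule, $\partial^{(i)}$ is a combination of these derivatives for $j \leq i$, with coefficients of order at least $-O(i)$.
Outside $S$ the coefficients are integral, since there $z$ is integral and $dz/d\pi$ is a unit.

\subsection{Wronskians outside a p-thin set}
A Wronskian is useful only if it involves derivatives of order much smaller than $n$.
We show that such a Wronskian can be chosen non-zero, except on a $p$-thin set of indices.

\begin{lemma}\label{lem:independent}
Let $w_1, \ldots, w_M$ be Laurent polynomials over $K$ that are linearly independent over $\F$, and let $\delta > 0$.
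For $n \geq 1/\delta$, let $q$ be the largest power of $p$ with $q \leq \delta n$.
Then for all $n$ outside a $p$-thin set, the values $w_1(\bg^n), \ldots, w_M(\bg^n)$ are linearly independent over $K^q$.
\end{lemma}
\begin{proof}
We may assume that the coefficients of the $w_j$ lie in $\mO_S$.
Suppose the values are dependent, and take a relation
\begin{equation}\label{eq:relation}
\sum_{j \in J} c_j^{\,q}\, w_j(\bg^n) = 0, \qquad c_j \in K^\times,
\end{equation}
with $J$ minimal and one $c_j$ equal to $1$.
By (W1) and Cramer's rule, the other $c_j^q$ are quotients of determinants with entries $\partial^{(i)} (w_j(\bg^n))$, $i < q$.
By (W2) these entries have height $O(n)$.
Hence $\hgt(c_j) = O(n/q) = O(1)$, and there are only finitely many possible tuples $(c_j)_{j \in J}$.
We fix one of them.

There is a power $q_0$ of $p$ such that $w_1, \ldots, w_M$ are linearly independent over $K^{q_0}$.
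Indeed, the dimension of their space of relations over $K^{p^e}$ does not increase with $e$.
Once it stabilizes, so does the reduced echelon basis of that space.
This basis then has entries in $\bigcap_e K^{p^e} = \F$, so it is empty.

Now let $Z$ be the set of all $(n, q) \in \Z \times \{q_0, pq_0, p^2 q_0, \ldots\}$ satisfying~\eqref{eq:relation}.
By Theorem~\ref{thm:DM}, $Z$ is a finite union of sets $H + D$ as in Definition~\ref{def:nested}.
Each $H$ lies in $\Z \times \{0\}$, since the second coordinate is positive on $Z$.
Suppose $(h, 0) \in H$ with $h \neq 0$, and let $(n,q) \in D$.
Then the non-zero Laurent polynomial $\sum_j c_j^q w_j$ vanishes at $\bg^{n + ht}$ for every $t \in \Z$.
This is impossible by the Vandermonde determinant, as the elements $\gamma^{h\alpha}$ are distinct.
So every $H$ is trivial, and the projection of $Z$ to the first coordinate is a finite union of elementary $p$-nested sets.
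Finally, only finitely many $n$ have $q < q_0$.
\end{proof}

\begin{lemma}\label{lem:wronskian}
Let $x_1, \ldots, x_M \in \mO_S$ be linearly independent over $K^q$.
For each $\nu \in S$, let $x_{\nu,1}, \ldots, x_{\nu,M}$ be a basis of their $\F$-span.
Then
\[
\sum_{\nu \in S} \sum_{j=1}^M \nu(x_{\nu,j}) \leq c_S |S| M q.
\]
\end{lemma}
\begin{proof}
Let $\omega$ be a non-zero determinant as in (W1).
It lies in $\mO_S$, so $\sum_{\nu \in S} \nu(\omega) \leq 0$.
A change of basis multiplies $\omega$ by an element of $\F^\times$.
So (W2) gives $\nu(\omega) \geq \sum_j \nu(x_{\nu,j}) - c_S M q$ for each $\nu \in S$.
\end{proof}

\begin{lemma}\label{lem:cancellation}
Let $w = \sum_{\alpha \in I} c_\alpha Y^\alpha$ with $I$ non-empty and all $c_\alpha \in K^\times$, and let $\epsilon > 0$.
For all $n$ outside a $p$-thin set, we have $w(\bg^n) \neq 0$ and
\[
\nu(w(\bg^n)) \leq n \min_{\alpha \in I} \nu(\gamma^\alpha) + \epsilon n \quad \text{for all } \nu \in S.
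\]
\end{lemma}
\begin{proof}
We may assume that the $c_\alpha$ are units of $\mO_S$.
Apply Lemma~\ref{lem:independent} to the terms of $w$.
Outside a $p$-thin set their values are independent over $K^q$, and in particular $w(\bg^n) \neq 0$.
Fix $\nu \in S$ and $\alpha \in I$.
In Lemma~\ref{lem:wronskian}, use the values of the terms as the basis at every place, except that at $\nu$ we replace $c_\alpha \gamma^{n\alpha}$ by $w(\bg^n)$.
The valuations of a unit sum to zero over $S$, so
\[
\nu(w(\bg^n)) - \nu(c_\alpha \gamma^{n\alpha}) \leq c_S |S| |I| \delta n.
\]
The lemma follows by taking $\delta$ small and $n$ large.
\end{proof}

\subsection{Proof of the structure theorem}
The main case is the one in which the quotient $f/g$ is not a Laurent polynomial.

\begin{proposition}\label{prop:thin}
If $g \neq 0$ and $g$ does not divide $f$ in $K[Y_1^{\pm 1}, \ldots, Y_r^{\pm 1}]$, then $\mD(u,v)$ is $p$-thin.
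\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cancellation} we may ignore the zeros of $v$.
Cancel common factors and multiply by monomials, whose values are units of $\mO_S$.
We may then assume that $f, g$ are coprime in $K[Y_1, \ldots, Y_r]$, that $g$ has at least two terms, and that their coefficients lie in $\mO_S$.
We show that the set of $n$ with $g(\bg^n) \neq 0$ and $f(\bg^n)/g(\bg^n) \in \mO_S$ is $p$-thin.
For such $n$, put
\[
N(n) \coloneqq -\sum_{\nu \in S} \nu(g(\bg^n)).
\]

\textbf{Step 1: a lower bound.}
Let $Y^\alpha$ and $Y^\beta$ be distinct monomials of $g$.
Then
\[
2\kappa \coloneqq -\sum_{\nu \in S} \min\big(\nu(\gamma^\alpha), \nu(\gamma^\beta)\big) = \hgt(\gamma^{\alpha - \beta})
\]
is positive, because $\gamma^{\alpha-\beta}$ is not a root of unity.
By Lemma~\ref{lem:cancellation}, $N(n) \geq \kappa n$ outside a $p$-thin set.

\smallskip
\textbf{Step 2: a large subspace of the ideal $\langle f, g \rangle$.}
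Choose a non-zero effective divisor $\Delta$ supported on $S$ whose Riemann-Roch space $L(\Delta)$ contains the coefficients of $f$ and $g$.
Let $V(k,d)$ be the $\F$-space of polynomials of total degree at most $d$ with coefficients in $L(k\Delta)$.
Its dimension is $b_k m_d$, where $b_k = k \deg \Delta + O(1)$ and $m_d = \binom{d+r}{r}$.
Let $d_f, d_g$ be the degrees of $f, g$.
For large $d$, put
\[
W \coloneqq f \cdot V(d^2, d - d_f) + g \cdot V(d^2, d - d_g) \;\subseteq\; V \coloneqq V(d^2 + 1, d).
\]
By coprimality, the intersection of the two summands consists of products $fgh$ with $\deg h \leq d - d_f - d_g$ and $gh \in V(d^2, d - d_f)$.
Fix a monomial order, and let $c$ be the leading coefficient of $g$.
The leading coefficient of such an $h$ lies in $c^{-1} L(d^2 \Delta)$.
So the intersection has dimension at most $b_{d^2} m_{d - d_f - d_g}$, and
\begin{equation}\label{eq:dimension}
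M \coloneqq \dim W \geq b_{d^2} \big( m_{d - d_f} + m_{d - d_g} - m_{d - d_f - d_g} \big) = \big(1 - O(d^{-2})\big) \dim V.
\end{equation}

\textbf{Step 3: an upper bound.}
For $\nu \in S$, list the monomials of degree at most $d$ by non-decreasing $\nu(\gamma^\alpha)$.
Filter $W$ by the first monomial that occurs, and take a basis $w_{\nu,1}, \ldots, w_{\nu,M}$ adapted to this filtration.
Let $e_\alpha \leq b_{d^2+1}$ be the number of basis elements whose first monomial is $Y^\alpha$.
By~\eqref{eq:dimension} we have $\sum_\alpha (b_{d^2+1} - e_\alpha) = O(M/d^2)$.
Since $|\nu(\gamma^\alpha)| = O(d)$, it follows that
\[
\sum_{j} \nu(w_{\nu,j}(\bg^n)) \geq n \sum_\alpha e_\alpha \nu(\gamma^\alpha) - O_d(1) \geq n\, b_{d^2+1} \sum_\alpha \nu(\gamma^\alpha) - O(Mn/d) - O_d(1).
\]
Here only the constants in $O_d(1)$ depend on $d$.
The first term on the right sums to zero over $\nu \in S$.

For every $w \in W$, the quotient $w(\bg^n)/g(\bg^n)$ lies in $\mO_S$.
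Outside a $p$-thin set, Lemma~\ref{lem:independent} lets us apply Lemma~\ref{lem:wronskian} to the bases $w_{\nu,j}(\bg^n)/g(\bg^n)$.
After division by $M$, we obtain
\[
N(n) \leq O(n/d) + O_d(1) + c_S |S| \delta n.
\]
Choose $d$ large and $\delta$ small.
Then this contradicts Step~1 for all large $n$ outside a $p$-thin set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $g = 0$, then $\mD(u,v) = \mZ(u)$ is either $\N$ or $p$-thin, by Lemma~\ref{lem:cancellation}.
By Proposition~\ref{prop:thin}, it remains to treat the case where $g \neq 0$ and $f = gw$ for a Laurent polynomial $w$.

Let $\mO$ be the integral closure of $\F_p[X]$ in $K$.
If $v(n) = 0$, then $u(n) = 0$.
Otherwise $w(\bg^n) = u(n)/v(n)$ lies in $\F_p(X)$, and it is a polynomial exactly when it lies in $\mO$.
Hence
\[
\mD(u,v) = \mZ(v) \cup \{ n \in \N \mid w(\bg^n) \in \mO \}.
\]
The first set is $p$-thin by Lemma~\ref{lem:cancellation}.
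Suppose $\gamma^\alpha \notin \mO$ for some monomial $Y^\alpha$ of $w$.
Then $\nu(\gamma^\alpha) < 0$ at a place $\nu \in S$ that is not a pole of $X$, and the same lemma shows that the second set is $p$-thin.
Otherwise, let $c \in \mO \setminus \{0\}$ be a common denominator of the coefficients of $w$.
The sequence $c\, w(\bg^n)$ is eventually periodic in the finite ring $\mO/c\mO$.
So the second set is the union of a finite set and finitely many arithmetic progressions.
\end{proof}

\end{document}
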